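\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{xfrac,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conj}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}

\title[Rigidity below the critical exponent]{Rigidity below the critical exponent for\\ the Landau--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

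\begin{document}

\begin{abstract}
We study nonnegative stationary solutions of the Landau--Coulomb equation in the sense of distributions, with no assumption on their entropy dissipation. We prove that there is an exponent $p_*<\sfrac32$ such that every solution in $L^1(\R^3)\cap L^{p_*}(\R^3)$ is a Maxwellian. The critical space $L^{\sfrac32}(\R^3)$ is therefore not the rigidity threshold.

The main step is an $\eps$-regularity theorem valid in all of $L^1(\R^3)\cap L^{\sfrac65}(\R^3)$, the natural Lebesgue class for the weak formulation. Its only hypothesis is that the mass in a single ball is small compared with the Coulomb potential of the mass outside. It follows that every solution in this class is either a Maxwellian or has a nonempty compact singular set of dimension less than $\sfrac35$. We also show that radial solutions in this class are Maxwellians, and that no singularity is asymptotically self-similar, whatever its angular profile.

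The proof uses an exact identity for the flux of kinetic energy through spheres, together with an iteration that rules out concentration on thin filaments. Both rely on the anisotropy of the Landau kernel.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Landau--Coulomb Equation}
The spatially homogeneous Landau--Coulomb equation $\pa_tf=Q_{\rm L}(f)$ describes collisions in a plasma with velocity distribution $f\ge0$. For smooth, decaying $f$ on $\R^3$, the collision operator is
\begin{equation}\label{eq:Q}
    Q_{\rm L}(f)=\nabla\cdot\big(A[f]\nabla f-f\nabla a[f]\big)=A[f]:\nabla^2f+4\pi f^2,
\end{equation}
where, with $\Pi(z)=\Id-z\otimes z/|z|^2$,
\begin{equation}\label{eq:coeff}
    A[f](v)=\int_{\R^3}\frac{\Pi(v-w)}{2|v-w|}f(w)\dd w,\qquad a[f](v)=\int_{\R^3}\frac{f(w)}{|v-w|}\dd w .
\end{equation}
We usually write $A$ and $a$. They satisfy $\operatorname{tr}A=a$, $\nabla\cdot A=\nabla a$, and $-\Delta a=4\pi f$. The Maxwellians $c\exp(-|v-v_0|^2/2T)$, with $c\ge0$, $v_0\in\R^3$, and $T>0$, are stationary. This paper asks whether anything else is.

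\subsection*{Background on the Landau--Coulomb Equation}
For regular solutions the $H$-theorem gives the answer: a steady state dissipates no entropy, and so it is a Maxwellian. The existing weak theory builds this mechanism into its definitions. Villani's $H$-solutions~\cite{Villani} have finite entropy dissipation, which by an estimate of Desvillettes~\cite{Desvillettes} places them in $L^3_{\rm loc}$ at almost every time. Guillen and Silvestre~\cite{GS} proved that smooth solutions do not blow up, and their method produces smooth solutions from rough data~\cite{Ji,DGGL}. These results do not say whether a given distributional solution of infinite dissipation is regular.

Gismondi, Golding, and Novack~\cite{GGN} recently showed that this distinction matters. They considered the Krieger--Strain model, in which $A[f]$ is replaced by $a[f]\Id$. By Nash iteration they built nontrivial steady states, in a generalized sense, in $L^1\cap L^p$ for every $p<\sfrac65$. They also proved that there are none in $L^{\sfrac65}$. Their rigidity proof uses the strict growth of kinetic energy in that model. As they point out, it does not transfer to the Landau equation, which conserves energy, and the entropy argument that would replace it needs more regularity.

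\subsection*{Guiding Analogy and Motivating Question}
If the diffusion matrix in \eqref{eq:Q} is frozen, the stationary equation resembles $\Delta f+f^2=0$. The scaling $f\mapsto\lambda^2f(\lambda\,\cdot)$ of that equation preserves the $L^{\sfrac32}$ norm and the quantity $r^{-1}\int_{B_r}f$. The exponent $\sfrac32$ accordingly recurs in the Cauchy theory; see~\cite{GGL} and the discussion in~\cite{GGN}, which asks whether it is intrinsic to the equation. For $f\in L^p$ with $p<\sfrac32$, the matrix $A$ may be unbounded, the drift $f\nabla a$ need not be locally integrable, and the nonlinearity is not perturbative at small scales. This leads to our question:
\begin{quote}
    Are the Maxwellians still the only steady states of the Landau--Coulomb equation below $L^{\sfrac32}$?
\end{quote}

Some restriction is needed. The Kolmogorov--Zakharov spectrum $|v|^{-\sfrac52}$, found in~\cite{KKMN}, solves $Q_{\rm L}(f)=0$ away from the origin and carries a constant flux of energy into it. It lies in weak $L^{\sfrac65}$ but not in $L^{\sfrac65}_{\rm loc}$; see Appendix~\ref{app}.

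\subsection*{Notion of stationary solution}
Integrating by parts in \eqref{eq:Q} and symmetrizing gives
\begin{equation}\label{eq:weak}
    \langle Q_{\rm L}(f),\varphi\rangle=\int fA:\nabla^2\varphi\dd v-\iint f(v)f(w)\frac{(v-w)\cdot(\nabla\varphi(v)-\nabla\varphi(w))}{|v-w|^3}\dd v\dd w .
\end{equation}
Both integrals are bounded by $C\|\nabla^2\varphi\|_{L^\infty}\int fa$, and $\int fa\le C\|f\|_{L^{6/5}}^2$ by the Hardy--Littlewood--Sobolev inequality. The following is the counterpart of the collisional weak solutions of~\cite{GGN}.

\begin{definition}\label{def:weak}
    A nonnegative $f\in L^1(\R^3)\cap L^{\sfrac65}(\R^3)$ is a \textnormal{stationary weak solution} if \eqref{eq:weak} vanishes for all $\varphi\in C_c^\infty(\R^3)$. Its \textnormal{singular set} $\Sigma$ is the complement of the largest open set on which $f$ agrees almost everywhere with a smooth function.
\end{definition}

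The definition includes no entropy inequality, no renormalization property, and no moment condition.

\subsection{Main results and commentary}

Our first theorem answers the question above.

\begin{theorem}[\textbf{Rigidity}]\label{thm:rigidity}
    There is an absolute constant $p_*<\sfrac32$ such that every stationary weak solution in $L^{p_*}(\R^3)$ is a Maxwellian.
\end{theorem}

It is a consequence of the next two results, which hold for all stationary weak solutions.

\begin{theorem}[\textbf{$\eps$-regularity}]\label{thm:eps}
    There are absolute constants $\eps_*,\beta\in(0,\sfrac12)$ and $C>0$ with the following property. Let $f$ be a stationary weak solution, and suppose that for one ball $B_r(x)$,
    \begin{equation}\label{eq:small}
        \frac1r\int_{B_r(x)}f\le\eps_*\int_{\R^3\setminus B_r(x)}\frac{f(w)}{|w-x|}\dd w .
    \end{equation}
    Then $f$ is smooth in $B_{r/2}(x)$, and
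    \begin{equation}\label{eq:decay}
        \int_{B_s(y)}f\le C\Big(\frac sr\Big)^{1+\beta}\int_{B_r(x)}f\qquad\text{for all }y\in B_{r/2}(x),\ 0<s\le r/2 .
    \end{equation}
\end{theorem}

Condition \eqref{eq:small} is invariant under both scalings of the equation. It involves only the total mass in the ball, and so it allows that mass to be arbitrarily concentrated at the outset. The constants do not depend on any norm of $f$ or on the ellipticity of $A$. From now on,
\[
    \kappa\coloneqq\frac{\eps_*}{1+\eps_*}.
\]

\begin{theorem}[\textbf{The singular set}]\label{thm:singular}
    Let $f$ be a stationary weak solution that is not a Maxwellian. Then $\Sigma$ is nonempty and compact, and there is $c>0$ such that
    \begin{equation}\label{eq:lower}
        \int_{B_r(x)}f\ge c\,r^{1-\kappa}\qquad\text{for all }x\in\Sigma,\ 0<r\le1 .
    \end{equation}
    The upper Minkowski dimension of $\Sigma$ is at most $\frac35(1-2\kappa)$.
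\end{theorem}

Under symmetry we reach the exponent $\sfrac65$ itself. Call a measure on $\R^3$ \emph{homogeneous of degree $-\alpha$}, where $\alpha<3$, if in polar coordinates it equals $s^{2-\alpha}\dd s\dd\nu(\omega)$ for a finite nonnegative measure $\nu$ on $\mathbb S^2$.

\begin{theorem}[\textbf{Rigidity at the exponent $\sfrac65$}]\label{thm:sharp}
    Let $f$ be a stationary weak solution.
    \begin{enumerate}[(i)]
        \item If $f$ is radial, then it is a Maxwellian.
        \item If $x\in\Sigma$, there is no sequence $r_k\to0$ along which the measures $\big(\int_{B_{r_k}(x)}f\big)^{-1}r_k^3f(x+r_kv)\dd v$ converge vaguely to a homogeneous measure.
    \end{enumerate}
\end{theorem}

Our proof gives $p_*=3/(2+\kappa)$, which is very close to $\sfrac32$. We have not been able to close the range $\sfrac65\le p<p_*$. By Theorems~\ref{thm:singular} and~\ref{thm:sharp}, a counterexample there would have to be nonradial and have singularities with no homogeneous blow-up. We expect that none exists.

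\begin{conj}[\textbf{Sharp rigidity}]
    \textit{Every stationary weak solution is a Maxwellian.}
\end{conj}

We do not treat time-dependent solutions. In particular, the results here do not decide uniqueness for the Cauchy problem below $L^{\sfrac32}$.

\subsection{A quick outline of the proof}
Until $f$ is known to be regular, we cannot test the equation with $\log f$ or any other nonlinear function of $f$. We use instead the truncated energies $(r^2-|v-x|^2)_+$. Collisions between two particles inside the ball conserve this quantity, however singular $f$ is there. What remains is the identity
\begin{equation}\label{eq:flux:intro}
    r\int_{\pa B_r(x)}f\,n\cdot An=\iint_{|v-x|<r<|w-x|}f(v)f(w)\frac{|w-x|^2-|v-x|^2}{|v-w|^3}\dd v\dd w,
\end{equation}
where $n$ is the unit normal. The right side is the rate at which the outer particles heat the inner ones.

Let $M(r)$ be the mass in the ball and $q$ the potential at $x$ of the mass outside. When $M(r)/r\ll q$ and $q$ is produced by distant mass, the right side of \eqref{eq:flux:intro} is at least about $M(r)q$. On the left, the projection in \eqref{eq:coeff} gives $n\cdot An\le a/2$. If $a$ were close to $q$ on the sphere, we would obtain roughly $rM'\ge2M$, so that $M(r)$ would decay like $r^2$. Any exponent above $1$ is subcritical.

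The obstacle is that a small mass can have a large potential. Isolated clumps are harmless, because most spheres miss them. A thin filament, however, can cross every sphere, and its potential grows like the logarithm of its inverse thickness. Suppose then that $M(r)/r$ fails to decay, and let $\eps=M(r)/(rq)$. We call such a ball \emph{stagnant}. We select a sphere near which the mass is evenly spread in the radial direction, and \eqref{eq:flux:intro} gives a point $y$ on it where $n\cdot An$ is at least about $q$.

Two requirements now conflict. Mass near $y$ contributes most to $n\cdot An$ when it lies close to the tangent plane, but our choice of sphere limits the mass in thin shells. So the potential at $y$ must build up slowly, over many scales. This forces a new stagnant ball, centered at $y$, with ratio at most $\frac9{10}\eps$. Iterating yields filaments that are too thin to belong to $L^{\sfrac65}$. Hence stagnant balls with small ratio do not exist, and Theorem~\ref{thm:eps} follows.

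At a singular point, \eqref{eq:small} fails at every scale. Each dyadic scale then multiplies the potential by a fixed factor, which gives the power gain in \eqref{eq:lower}. The $H$-theorem is used only at the end, once $f$ is known to be smooth.

\subsection{Further literature and background}
The closest earlier work is~\cite{GGN}, from which we take the problem and the notion of solution. Partial regularity for the time-dependent Landau equation was proved by Golse, Gualdani, Imbert, and Vasseur~\cite{GGIV} and by Golse, Imbert, Ji, and Vasseur~\cite{GIJV}. Those papers follow the pattern of Caffarelli, Kohn, and Nirenberg~\cite{CKN}, and concern solutions that satisfy truncated entropy inequalities. Weak--strong uniqueness by relative entropy is due to Tabary~\cite{Tabary}. We know of no earlier rigidity theorem for distributional solutions of the Landau--Coulomb equation below $L^{\sfrac32}$.

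For radial solutions, Gualdani and Guillen~\cite{GG} obtained regularity estimates from the equation for the mass in a ball. The inequality $rM'\ge2M$ is analogous to the monotonicity formula for two-dimensional stationary varifolds~\cite{Allard}. Our choice of sphere is the one-dimensional case of the Alexandrov--Bakelman--Pucci contact argument~\cite[Section 9.1]{GT}, and Lemma~\ref{lem:morrey} uses Hedberg's pointwise interpolation~\cite{Hedberg}.

\section{Toolkit and flux identity}

\subsection{Mass and potential}
For $x\in\R^3$ and $r>0$, set
\[
    M(x,r)=\int_{B_r(x)}f,\qquad m(x,r)=\frac{M(x,r)}r,\qquad q(x,r)=\int_{|w-x|>r}\frac{f(w)}{|w-x|}\dd w .
\]
Thus \eqref{eq:small} reads $m(x,r)\le\eps_*q(x,r)$. The sum $b=m+q$ is the potential truncated at scale $r$:
\begin{equation}\label{eq:b}
    b(x,r)=\int\frac{f(w)\dd w}{\max(r,|w-x|)},\qquad -r\pa_rb=m,\qquad a(x)=b(x,r)+\int_0^rm(x,t)\frac{\dd t}t .
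\end{equation}
We fix a Borel representative of $f$. For a unit vector $n$, we regard $a(y)$ and $n\cdot A(y)n$ as defined at every point by \eqref{eq:coeff}, with values in $[0,\infty]$. Where $a(y)<\infty$,
\begin{equation}\label{eq:aniso}
    2\,n\cdot A(y)n=a(y)-\int\frac{(n\cdot(w-y))^2}{|w-y|^3}f(w)\dd w\le a(y).
\end{equation}

\subsection{The flux identity}
Define
\[
    I(x,r)=\iint_{|v-x|<r<|w-x|}f(v)f(w)\frac{|w-x|^2-|v-x|^2}{|v-w|^3}\dd v\dd w .
\]

\begin{lemma}[\textbf{No energy flux through spheres}]\label{lem:flux}
    Let $f$ be a stationary weak solution and $x\in\R^3$. For almost every $r>0$,
    \begin{equation}\label{eq:flux}
        r\int_{\pa B_r(x)}f\,n\cdot An\dd S=I(x,r),
    \end{equation}
    where $n$ is the unit normal. Moreover, for $0<\delta<\sfrac13$ and $R\ge r/\delta$,
    \begin{equation}\label{eq:I:lower}
        I(x,r)\ge(1-3\delta)\,M(x,r)\,q(x,R).
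    \end{equation}
\end{lemma}

\begin{proof}
    Take $x=0$. Given $\chi\in C_c^\infty((0,\infty))$ with $\chi\ge0$, put $\psi(r)=-\int_r^\infty\chi$. Let $\varphi\in C_c^\infty(\R^3)$ be the radial function with $\nabla\varphi(v)=\psi(|v|)v$. With $n=v/|v|$,
    \begin{align*}
        A:\nabla^2\varphi&=\psi(|v|)\,a+\chi(|v|)\,|v|\,n\cdot An,\\
        (v-w)\cdot(\nabla\varphi(v)-\nabla\varphi(w))&=\frac{\psi(|v|)+\psi(|w|)}2|v-w|^2+\frac{\psi(|w|)-\psi(|v|)}2\big(|w|^2-|v|^2\big).
    \end{align*}
    In \eqref{eq:weak}, the first terms on the right each produce $\int\psi fa$, and they cancel. Writing $\psi(|w|)-\psi(|v|)=\int_{|v|}^{|w|}\chi$ and using Tonelli's theorem, we get
    \begin{equation}\label{eq:radial:test}
        \langle Q_{\rm L}(f),\varphi\rangle=\int_0^\infty\chi(r)\Big(r\int_{\pa B_r}f\,n\cdot An\dd S-I(0,r)\Big)\dd r ,
    \end{equation}
    with both parts finite. This proves \eqref{eq:flux}. For \eqref{eq:I:lower}, note that if $|v|\le\delta|w|$, then
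    \[
        \frac{|w|^2-|v|^2}{|v-w|^3}\ge\frac{|w|-|v|}{(|w|+|v|)^2}\ge\frac{1-\delta}{(1+\delta)^2|w|}\ge\frac{1-3\delta}{|w|}.\qedhere
    \]
\end{proof}

\subsection{Contact radii}
We will need radii near which the radial density of $f$ is controlled at every scale. The maximal inequality would lose a constant factor, which the iteration cannot afford. The next lemma loses almost nothing.

\begin{lemma}[\textbf{Contact radii}]\label{lem:contact}
    Let $F\ge0$ be integrable on $W=[r_-,r_+]$, and suppose $\int_WF\le(1-\delta)\lambda|W|$ for some $\delta,\lambda>0$. Then there is a closed set $\mathcal C\subset W$ with $|\mathcal C|\ge\delta|W|$ such that $F\le\lambda$ almost everywhere on $\mathcal C$, and
    \begin{equation}\label{eq:contact}
        \int_W(u-|s-r|)_+F(s)\dd s\le\lambda u^2\qquad\text{for }r\in\mathcal C,\ 0<u\le\operatorname{dist}(r,\pa W).
    \end{equation}
\end{lemma}

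\begin{proof}
    Choose $\Phi\in W^{2,1}(W)$ with $\Phi''=F-\lambda$. Let $\mathcal C$ be the set of points at which the tangent line to $\Phi$ lies above the graph on all of $W$. At such a point $\Phi(r+u)+\Phi(r-u)-2\Phi(r)\le0$, which is \eqref{eq:contact}. Letting $u\to0$ at Lebesgue points gives $F\le\lambda$ almost everywhere on $\mathcal C$.

    If $\Phi'(r_+)<\sigma<\Phi'(r_-)$, then $\Phi(r)-\sigma r$ attains its maximum at an interior point. That point lies in $\mathcal C$, and $\Phi'=\sigma$ there. Since $\Phi'$ is absolutely continuous,
    \[
        \delta\lambda|W|\le\Phi'(r_-)-\Phi'(r_+)\le|\Phi'(\mathcal C)|\le\int_{\mathcal C}|F-\lambda|\le\lambda|\mathcal C|.\qedhere
    \]
\end{proof}

\subsection{Subcritical regularity}

\begin{lemma}[\textbf{Smoothness from a Morrey bound}]\label{lem:morrey}
    Let $f\not\equiv0$ be a stationary weak solution, $B$ an open ball, and $0<\beta<\sfrac12$. Suppose $M(y,s)\le C_0s^{1+\beta}$ for all $y\in B$ and $0<s\le s_0$. Then $f$ is smooth in $B$.
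\end{lemma}

\begin{proof}
    Constants in this proof may depend on $f$. Since $f\in L^1$, the bound on $M$ holds for all $s>0$ after enlarging $C_0$. For $y\in B$, the part of $A(y)$ coming from $B_s(y)$ is $O(s^\beta)$, so $A$ is continuous in $B$. It is positive definite because $f$ is not concentrated on a line.

    Put $T=\frac1{4\pi}(2\nabla a\otimes\nabla a-|\nabla a|^2\Id)$. For smooth, decaying $f$ one has $\nabla\cdot T=-2f\nabla a$. The map $f\mapsto\nabla a$ is bounded from $L^{\sfrac65}$ to $L^2$, so by density the weak formulation can be written as
    \begin{equation}\label{eq:stress}
        \int(fA+T):\nabla^2\varphi=0 .
    \end{equation}
    Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For almost every $y\in B$ and all $t>0$,
    \[
        |\nabla a(y)|\le\int\frac{f(w)}{|w-y|^2}\dd w\le C\big(t\,\mathcal Mf(y)+t^{\beta-1}\big).
    \]
    Optimizing in $t$ gives $|T|\le C(\mathcal Mf)^{1/\gamma}$ in $B$, where $\gamma=\frac{2-\beta}{2-2\beta}>1$.

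    Suppose $f\in L^p_{\rm loc}(B)$ with $1<p<\infty$, and set $k=\gamma p$. Then $T\in L^k_{\rm loc}(B)$. Fix a ball $B'\Subset B$ and $\chi\in C_c^\infty(B')$. For $h\in C_c^\infty(B')$, solve $A:\nabla^2u=h$ in $B'$ with zero boundary values. By \cite[Theorem 9.15 and Lemma 9.17]{GT}, $u\in W^{2,\ell}(B')$ for all $\ell<\infty$, and $\|u\|_{W^{2,k'}}\le C\|h\|_{L^{k'}}$. By approximation we may take $\varphi=\chi u$ in \eqref{eq:stress}, which gives
    \[
        \Big|\int\chi fh\Big|\le C\|u\|_{W^{2,k'}}+C\|u\|_{W^{1,p'}}\le C\|h\|_{L^{k'}} .
    \]
    The last step is Sobolev embedding, which applies because $\frac1p-\frac1k<\frac\beta{2-\beta}<\frac13$. Hence $f\in L^{\gamma p}_{\rm loc}(B)$. Starting from $p=\sfrac65$ and iterating, we get $f\in L^p_{\rm loc}(B)$ for all $p<\infty$.

    By the Calder\'on--Zygmund estimates, $A$ and $a$ now belong to $W^{2,p}_{\rm loc}(B)$ for all $p<\infty$, and \eqref{eq:stress} becomes $\nabla\cdot(A\nabla f-f\nabla a)=0$ in $B$. By Friedrichs' commutator lemma, the mollifications $f_\tau$ satisfy $\nabla\cdot(A\nabla f_\tau)=\nabla\cdot g_\tau$ with $g_\tau$ bounded in $L^2_{\rm loc}(B)$. Caccioppoli's inequality gives $f\in H^1_{\rm loc}(B)$. Since $A$ and $a$ are locally two derivatives smoother than $f$, Schauder theory then gives $f\in C^\infty(B)$.
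\end{proof}

\section{Stagnant balls, iterative proposition, and proof of \texorpdfstring{$\eps$}{epsilon}-regularity}

\subsection{Stagnant balls and iterative proposition}
In this section and the next, $f$ is a stationary weak solution, $C$ denotes an absolute constant, and
\[
    \delta=10^{-4},\qquad\theta=\frac9{10}.
\]

\begin{definition}[\textbf{Stagnant balls}]\label{def:stagnant}
    The ball $B_\rho(x)$ is \textnormal{stagnant} if
    \begin{align}
        m(x,(1-\delta)\rho)&>(1-\delta^2)\,m(x,\rho),\label{eq:S1}\\
        M(x,\rho/\delta)&\le\delta^4\rho\,q(x,\rho).\label{eq:S2}
    \end{align}
    Its \textnormal{ratio} is $m(x,\rho)/q(x,\rho)$.
\end{definition}

Condition \eqref{eq:S1} says that $m$ fails to decay, and \eqref{eq:S2} says that $q$ is produced by distant mass. Together they imply $m(x,\rho)>0$ and $q(x,\rho)>0$. To terminate the iteration we also keep track of
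\[
    \Theta(x,\rho)=\frac1\rho\int_{B_\rho(x)}f^{\sfrac65}.
\]

\begin{proposition}[\textbf{Iterative proposition}]\label{prop:iter}
    There are absolute constants $\eps_0,C_1>0$ such that the following holds. Let $B_\rho(x)$ be stagnant with ratio $\eps\le\eps_0$. Then
    \begin{equation}\label{eq:thin}
        q(x,\rho)\le C_1\,\rho^{\sfrac13}\,\Theta(x,\rho)^{\sfrac56}\exp\Big(-\frac1{50\eps}\Big).
    \end{equation}
    Moreover, there is a stagnant ball $B_{\rho'}(y)$ with ratio at most $\theta\eps$ such that
    \begin{equation}\label{eq:next}
        \rho'\le\rho,\qquad q(y,\rho')\ge\tfrac12q(x,\rho),\qquad\Theta(y,\rho')\le C_1\Theta(x,\rho).
    \end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:eps} from Proposition~\ref{prop:iter}}
We may assume $f\not\equiv0$.
\medskip

\noindent\texttt{Step 1: No stagnant ball has small ratio. }
Suppose $B_\rho(x)$ is stagnant with ratio $\eps\le\eps_0$. Apply the second part of the proposition $j$ times, and then apply \eqref{eq:thin} to the resulting ball. This gives
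\[
    2^{-j}q(x,\rho)\le C_1\rho^{\sfrac13}\big(C_1^j\,\Theta(x,\rho)\big)^{\sfrac56}\exp\Big(-\frac{\theta^{-j}}{50\eps}\Big),
\]
which is false for large $j$. So every stagnant ball has ratio greater than $\eps_0$.
\medskip

\noindent\texttt{Step 2: Decay. }
Set $\eps_*=\frac16\min(\delta^6,\delta\eps_0)$ and assume \eqref{eq:small}. Fix $y\in B_{r/2}(x)$ and put $m_0=m(y,r/2)$. Then $m_0\le2m(x,r)$ and $q(y,r/2)\ge\frac23q(x,r)$. Since $q(y,\cdot)$ is nonincreasing,
\begin{equation}\label{eq:m0}
    m_0\le3\eps_*q(y,t)\qquad\text{for }0<t\le r/2 .
\end{equation}
Let $\rho_j=(1-\delta)^j\delta r/2$. We claim that
\begin{equation}\label{eq:geom}
    m(y,\rho_j)\le(1-\delta^2)^j\,m_0/\delta\qquad\text{for all }j\ge0 .
\end{equation}
For $j=0$ this follows from the monotonicity of $M$. Suppose it holds for all indices up to $j$. Then $m(y,t)\le2m_0/\delta$ for $\rho_j\le t\le r/2$, and \eqref{eq:m0} gives
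\[
    M(y,\rho_j/\delta)\le2\delta^{-2}m_0\rho_j\le\delta^4\rho_j\,q(y,\rho_j),\qquad m(y,\rho_j)\le\eps_0\,q(y,\rho_j).
\]
By \texttt{Step 1}, condition \eqref{eq:S1} must fail for $B_{\rho_j}(y)$. This gives \eqref{eq:geom} for $j+1$.

Since $1-\delta^2\le(1-\delta)^{\delta/2}$, estimate \eqref{eq:geom} implies \eqref{eq:decay} with $\beta=\delta/2$. Lemma~\ref{lem:morrey} shows that $f$ is smooth in $B_{r/2}(x)$.\qed

\section{Proof of Proposition~\ref{prop:iter}}

Translate so that $x=0$. Without arguments, $m$, $q$, and $\Theta$ denote the values at $(0,\rho)$, so that $m=\eps q$. Put
\[
    \lambda=(1+3\delta)m,\qquad t_0=\frac{\delta^2\rho}8 .
\]
Since $\lambda\le2\eps_0q$, any term $C\lambda$ is an arbitrarily small multiple of $q$ once $\eps_0$ is small. We decrease $\eps_0$ finitely many times below.

\subsection{The new center}\label{ss:center}
\;

\noindent\texttt{Step 1: Choice of a sphere. }
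Let $W=[(1-\delta)\rho,\rho]$ and $F(s)=\int_{\pa B_s}f\dd S$. By \eqref{eq:S1},
\[
    \int_WF\le\big(1-(1-\delta)(1-\delta^2)\big)\rho m\le(1+\delta)m|W|\le(1-\delta)\lambda|W| .
\]
Lemma~\ref{lem:contact} provides a set $\mathcal C$ with $|\mathcal C|\ge\delta^2\rho$. We discard the points within $2t_0$ of $\pa W$, which have measure at most $\delta^2\rho/2$. The function $G(s)=\mathbf 1_W(s)\int_{\pa B_s}f^{\sfrac65}\dd S$ has integral at most $\rho\Theta$. We also discard the points where its maximal function exceeds $8\delta^{-2}\Theta$, which have measure at most $\delta^2\rho/4$. A set of positive measure remains. Choose in it a radius $r$ for which \eqref{eq:flux} holds and $F(r)\le\lambda$.

Write $\zeta(w)=\big||w|-r\big|$. Then \eqref{eq:contact} becomes
\begin{equation}\label{eq:shell}
    \int(u-\zeta)_+f\dd w\le\lambda u^2\qquad\text{for }0<u\le2t_0 .
\end{equation}
If $y\in\pa B_r$, then $\zeta<t$ on $B_t(y)$. Taking $u=2t$ in \eqref{eq:shell}, and using the bound on the maximal function of $G$, we obtain
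\begin{equation}\label{eq:near}
    m(y,t)\le4\lambda,\qquad\Theta(y,t)\le16\delta^{-2}\Theta\qquad\text{for }y\in\pa B_r,\ 0<t\le t_0 .
\end{equation}
For such $y$ and $t$, H\"older's inequality also gives
\begin{equation}\label{eq:holder}
    m(y,t)\le Ct^{\sfrac13}\Theta^{\sfrac56}.
\end{equation}
In particular, $a$ is finite on $\pa B_r$ by \eqref{eq:b}.
\medskip

\noindent\texttt{Step 2: Choice of a point. }
By \eqref{eq:S1} and \eqref{eq:S2},
\[
    M(0,r)\ge(1-2\delta)\rho m,\qquad(1-\delta^4)q\le q(0,\rho/\delta)\le q .
\]
Lemma~\ref{lem:flux} with $R=\rho/\delta$ therefore yields
\[
    \int_{\pa B_r}f\,n\cdot An\dd S\ge(1-6\delta)mq>(1-10\delta)\lambda q .
\]
Since $F(r)\le\lambda$, there is a point $y\in\pa B_r$ such that, with $n=y/r$,
\begin{equation}\label{eq:large}
    a(y)\ge2\,n\cdot A(y)n\ge2(1-10\delta)q .
\end{equation}
We fix this $y$ and set $b_0=b(y,t_0)$.

If $|w|>\rho/\delta$, then $1-\delta\le|w-y|/|w|\le1+\delta$. By \eqref{eq:S2}, the remaining mass contributes at most $\delta^4\rho q/t_0=8\delta^2q$ to $b_0$. Hence
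\begin{equation}\label{eq:ambient}
    (1-2\delta)q\le q(y,t_0)\le b_0\le(1+2\delta)q .
\end{equation}

\subsection{Proof of \texorpdfstring{\eqref{eq:thin}}{the thinness estimate}}
By \eqref{eq:b}, \eqref{eq:large}, and \eqref{eq:ambient},
\[
    \frac q2\le a(y)-b_0=\int_0^{t_0}m(y,t)\frac{\dd t}t .
\]
Split the integral at $t_0e^{-q/(16\lambda)}$. The upper part is at most $q/4$ by \eqref{eq:near}. The lower part is at most $C\rho^{\sfrac13}\Theta^{\sfrac56}e^{-q/(48\lambda)}$ by \eqref{eq:holder}. Since $48\lambda\le50\eps q$, this proves \eqref{eq:thin}.

\subsection{The new stagnant ball}
By \eqref{eq:near} and \eqref{eq:ambient}, every ball $B_t(y)$ with $t\le t_0$ satisfies \eqref{eq:next}. Suppose, for contradiction, that none of them is stagnant with ratio at most $\theta\eps$. We will show that $n\cdot A(y)n$ is then too small for \eqref{eq:large}.
\medskip

\noindent\texttt{Step 1: The potential stops growing at a scale $t_1$. }
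If $\eps_0\le\delta^5/10$, then \eqref{eq:near} and \eqref{eq:ambient} show that $B_t(y)$ satisfies \eqref{eq:S2} for all $t\le\delta t_0$. Let $t_1$ be the largest $t\in(0,\delta t_0]$ such that
\begin{equation}\label{eq:t1}
    m(y,t)\le\theta\eps\,q(y,t).
\end{equation}
It exists by \eqref{eq:holder} and continuity. Whenever $t\le\delta t_0$ satisfies \eqref{eq:t1}, our assumption forces \eqref{eq:S1} to fail for $B_t(y)$. In that case $(1-\delta)t$ satisfies \eqref{eq:t1} as well. By induction,
\[
    m\big(y,(1-\delta)^jt_1\big)\le(1-\delta^2)^j\,4\lambda\qquad\text{for all }j\ge0 .
\]
Define $X\ge0$ by $b(y,t_1)=(1+X)b_0$. Summing the geometric series in \eqref{eq:b} gives
\begin{equation}\label{eq:a:upper}
    a(y)\le(1+X)b_0+C\lambda .
\end{equation}
Comparing with \eqref{eq:large} and \eqref{eq:ambient}, we see that $X\ge\sfrac12$ if $\eps_0$ is small.
\medskip

\noindent\texttt{Step 2: Counting the scales above $t_1$. }
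Let $N=\log(t_0/t_1)$. For $t_1<t\le\delta t_0$, inequality \eqref{eq:t1} fails, so
\[
    -t\,\pa_tb(y,t)=m(y,t)\ge\frac{\theta\eps}{1+\eps}\,b(y,t).
\]
Integrating gives $\log(1+X)\ge\frac{\theta\eps}{1+\eps}\big(N-\log\frac1\delta\big)$. Because $X\ge\sfrac12$, this implies $\eps(N+5)\le(1+\delta)\theta^{-1}\log(1+X)$ for small $\eps_0$. Also $\lambda\le(1+6\delta)\eps b_0$ by \eqref{eq:ambient}. Therefore
\begin{equation}\label{eq:N}
    \lambda(N+5)\le\frac{1+8\delta}\theta\,b_0\log(1+X).
\end{equation}

\noindent\texttt{Step 3: The nearby mass is not tangential. }
Write $z=w-y$, and let $\Omega=\{w:t_1<|z|<t_0\}$. We compare the three integrals
\[
    U=\int_\Omega\frac{f}{|z|}\dd w,\qquad V=\int_\Omega\frac f{\zeta+t_1}\dd w,\qquad Z=\int_\Omega\frac{(\zeta+t_1)^2}{|z|^3}f\dd w .
\]
H\"older's inequality gives $U^3\le V^2Z$. By \eqref{eq:near}, for small $\eps_0$,
\[
    U=q(y,t_1)-q(y,t_0)\ge Xb_0-4\lambda\ge(1-\delta)Xb_0 .
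\]
To bound $V$, we use the formula
\[
    \frac1{\zeta+t_1}=\int_0^\infty\frac{2(u-\zeta)_+}{(u+t_1)^3}\dd u .
\]
For $u\le t_0$ we apply \eqref{eq:shell}. For $u>t_0$ we use $\int_\Omega(u-\zeta)_+f\le uM(y,t_0)\le4\lambda t_0u$. Thus
\[
    V\le2\lambda\log\Big(1+\frac{t_0}{t_1}\Big)+8\lambda\le2\lambda(N+5).
\]
Combining these bounds with \eqref{eq:N} and the elementary inequality $\log(1+X)\le X/\sqrt{1+X}$, we find
\begin{equation}\label{eq:Z}
    Z\ge\frac{U^3}{V^2}\ge\frac{\theta^2(1-\delta)^3}{4(1+8\delta)^2}\,b_0\,X(1+X)\ge\frac15\,b_0\,X(1+X).
\end{equation}

Next we replace $\zeta+t_1$ by $|n\cdot z|$. Since $w=rn+z$, we have $0\le|w|-r-n\cdot z\le|z|^2/(2r)$. So on $\Omega$,
\[
    (\zeta+t_1)^2\le(n\cdot z)^2+4|z|\Big(\frac{|z|^2}r+t_1\Big).
\]
By \eqref{eq:near}, both $r^{-1}\int_\Omega f$ and $t_1\int_\Omega|z|^{-2}f$ are at most $C\lambda$. Hence
\begin{equation}\label{eq:normal}
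    \int\frac{(n\cdot z)^2}{|z|^3}f\dd w\ge Z-C\lambda .
\end{equation}

\noindent\texttt{Step 4: Combining bounds. }
Insert \eqref{eq:a:upper}, \eqref{eq:Z}, and \eqref{eq:normal} into \eqref{eq:aniso}. The maximum of $(1+X)(1-X/5)$ is $\sfrac95$, attained at $X=2$, so
\[
    2\,n\cdot A(y)n\le(1+X)\Big(1-\frac X5\Big)b_0+C\lambda\le\frac95(1+2\delta)q+C\lambda .
\]
For small $\eps_0$ the right side is less than $1.9\,q$. This contradicts \eqref{eq:large} and completes the proof of Proposition~\ref{prop:iter}.\qed

\section{Rigidity}

\subsection{The $H$-theorem without decay assumptions}
Definition~\ref{def:weak} gives no control of derivatives or moments at infinity, so the entropy argument has to be localized.

\begin{lemma}[\textbf{Smooth steady states}]\label{lem:H}
    A smooth stationary weak solution with $a\in L^\infty(\R^3)$ is a Maxwellian.
\end{lemma}

\begin{proof}
    Assume $f\not\equiv0$. Constants may depend on $f$. The matrix $A$ is smooth and positive definite, and $A:\nabla^2f\le0$, so $f>0$ by the strong maximum principle. Let $u=\log f$ and $K(z)=\Pi(z)/(2|z|)$. For smooth, compactly supported vector fields, define the nonnegative symmetric form
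    \[
        \mathcal D(\xi,Y)=\frac12\iint f(v)f(w)\big(\xi(v)-\xi(w)\big)\cdot K(v-w)\big(Y(v)-Y(w)\big)\dd v\dd w=\int fY\cdot\big(A\xi-K*(f\xi)\big).
    \]
    It satisfies $\mathcal D(Y,Y)\le\int fa|Y|^2$.

    For $R\ge1$, take $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$, and $|\nabla^j\eta|\le CR^{-j}$ for $j=1,2$. Set
    \[
        \xi=\frac{\nabla(\eta f)}f,\qquad Y=(2u-1)\nabla\eta,\qquad e=\nabla a[\eta f]-\eta\nabla a-A\nabla\eta .
    \]
    Since $K*\nabla(\eta f)=\nabla a[\eta f]$, we have
    \[
        \nabla(\eta^2u)=\eta(\xi+Y),\qquad\eta(A\nabla u-\nabla a)=A\xi-K*(f\xi)+e .
    \]
    Testing $\nabla\cdot(A\nabla f-f\nabla a)=0$ with $\eta^2u$ therefore gives
    \begin{equation}\label{eq:H}
        \mathcal D(\xi,\xi)+\mathcal D(\xi,Y)+\int fe\cdot\xi+\int fe\cdot Y=0 .
    \end{equation}
    The bound $|\eta(v)-\eta(w)|\le C|v-w|/R$ implies $|e|\le Ca/R$. Also $\nabla\cdot e=-2\nabla a\cdot\nabla\eta-A:\nabla^2\eta$, so
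    \[
        \int fe\cdot\xi=\int f\nabla a\cdot\nabla(\eta^2)+\int\eta fA:\nabla^2\eta .
    \]
    After symmetrizing the first term as in \eqref{eq:weak}, both terms are bounded by $CR^{-2}\int fa$. Now apply the Cauchy--Schwarz inequality in \eqref{eq:H}, and use $fu^2\le C(f^{\sfrac12}+f^{\sfrac65})$. We obtain
    \[
        \mathcal D(\xi,\xi)\le\frac C{R^2}\Big(1+\int_{B_{2R}}fu^2\Big)\le CR^{-\sfrac12}.
    \]

    On $B_R$ we have $\xi=\nabla u$. Letting $R\to\infty$ shows that $\nabla u(v)-\nabla u(w)$ is parallel to $v-w$ for all $v,w$. Thus every vector is an eigenvector of $\nabla^2u$, and $\nabla^2u=h(v)\Id$. For $i\ne j$, $\pa_ih=\pa_j\pa_{ij}u=0$, so $h$ is constant. Since $f$ is integrable, $h<0$ and $f$ is a Maxwellian.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:singular} and~\ref{thm:rigidity}}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
    Note that $f\not\equiv0$. With $r=|x|/2$,
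    \[
        m(x,r)\le\frac1r\int_{|w|>r}f,\qquad q(x,r)\ge\frac1{3r}\int_{|w|<r}f .
    \]
    So \eqref{eq:small} holds when $|x|$ is large, and $\Sigma$ is compact. For such $x$, \eqref{eq:decay} and \eqref{eq:b} give $a(x)\le Cb(x,r)\le C\|f\|_{L^1}/|x|$. If $\Sigma$ were empty, $a$ would be continuous and hence bounded, and $f$ would be a Maxwellian by Lemma~\ref{lem:H}. So $\Sigma\neq\emptyset$.

    Let $x\in\Sigma$. By Theorem~\ref{thm:eps}, $m(x,r)\ge\eps_*q(x,r)$ for every $r>0$. In view of \eqref{eq:b}, this means that
    \begin{equation}\label{eq:mono}
        m(x,r)\ge\kappa\,b(x,r)\quad\text{for all }r>0,\qquad\text{and so}\qquad r\mapsto r^\kappa b(x,r)\ \text{ is nonincreasing.}
    \end{equation}
    Hence $M(x,r)\ge\kappa\,b(x,1)\,r^{1-\kappa}$ for $r\le1$. Since $b(\cdot,1)$ is bounded below on the compact set $\Sigma$, this is \eqref{eq:lower}.

    By H\"older's inequality, \eqref{eq:lower} implies $\int_{B_r(x)}f^{\sfrac65}\ge c'r^d$ with $d=\frac35(1-2\kappa)$. A disjoint family of balls of radius $r$ centered on $\Sigma$ therefore has $O(r^{-d})$ members, which is the dimension bound.
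\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
    Let $p_*=3/(2+\kappa)$. If $f\in L^{p_*}$, then for every $x$,
    \[
        M(x,r)\le C\|f\|_{L^{p_*}(B_r(x))}\,r^{1-\kappa}=o(r^{1-\kappa})\qquad\text{as }r\to0 .
    \]
    So \eqref{eq:lower} holds at no point, and $f$ is a Maxwellian by Theorem~\ref{thm:singular}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\;

\noindent\texttt{Part (i): Radial solutions. }
Suppose $f$ is radial and not a Maxwellian. Then $\Sigma$ is nonempty, invariant under rotations, and of dimension less than $1$. So $\Sigma=\{0\}$. Write $M$, $m$, and $q$ for the functions of $r$ centered at the origin.

By Newton's theorem, $a=m+q$ on $\pa B_r$. For $s<|w|$, the mean of $(|w|^2-|v|^2)/|v-w|^3$ over $v\in\pa B_s$ is $1/|w|$, because this function is harmonic in $v$. Hence $I(0,r)=Mq$. Now \eqref{eq:flux} and \eqref{eq:aniso} give $M'(m+q)\ge2mq$ for almost every $r$. For small $r$ both $m$ and $q$ are positive, and
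\[
    r\,\pa_r\log\frac mq=\frac{M'}m-1+\frac{M'}q\ge1 .
\]
Therefore $m/q\to0$ as $r\to0$. Theorem~\ref{thm:eps} gives $0\notin\Sigma$, a contradiction.
\medskip

\noindent\texttt{Part (ii): Homogeneous blow-ups. }
Let $f_k$ be the rescaled densities in the statement. Each is a stationary weak solution that is singular at $0$ and has unit mass in $B_1$. Suppose $f_k\dd v\to\mu$ vaguely, with $\mu$ homogeneous of degree $-\alpha$. Every sphere is $\mu$-null, so the masses of balls converge and $\mu(B_1)=1$. Applying \eqref{eq:mono} to $f_k$ gives
\begin{equation}\label{eq:tail}
    \int\frac{f_k(w)\dd w}{\max(R,|w|)}\le\kappa^{-1}R^{-\kappa}\qquad\text{for }R\ge1 .
\end{equation}
The same bound holds for $\mu$. In particular $\alpha>2$.

Fix $y\ne0$. Then $\mu(B_t(y))=O(t)$ as $t\to0$. So the quantities associated with $\mu$ satisfy $m(y,t)<\eps_*q(y,t)$ for some $t$: otherwise the argument for \eqref{eq:mono} would give $\mu(B_t(y))\ge ct^{1-\kappa}$. Hence \eqref{eq:small} holds for $f_k$ on $B_t(y)$ when $k$ is large, and \eqref{eq:decay} holds near $y$ uniformly in $k$. At points near $y$, the contribution to $a[f_k]$ from distances less than $s$ is thus $O(s^\beta)$, uniformly in $k$. Together with \eqref{eq:tail}, this shows that $a[f_k]\to a[\mu]$ locally uniformly in $\R^3\setminus\{0\}$, and that $a[\mu]$ is finite and continuous there.

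Take $0\le\chi\in C_c((0,\infty))$ with $\chi\not\equiv0$. Write $I_k$ and $I_\mu$ for $I(0,\cdot)$ computed from $f_k$ and $\mu$. By \eqref{eq:flux} and \eqref{eq:aniso},
\[
    \int_0^\infty\chi(r)I_k(r)\dd r\le\frac12\int\chi(|v|)\,|v|\,a[f_k]f_k\dd v .
\]
The right side converges. The left side is the integral of a nonnegative lower semicontinuous kernel against $f_k(v)f_k(w)$. Hence
\[
    \int_0^\infty\chi(r)I_\mu(r)\dd r\le\frac12\int\chi(|v|)\,|v|\,a[\mu]\dd\mu .
\]
By Lemma~\ref{lem:homog} below, the left side is exactly twice the right side. Since the right side is positive and finite, this is a contradiction.\qed

\appendix

\section{Homogeneous densities and the power--law solution}\label{app}

\begin{lemma}[\textbf{Heating rate of a homogeneous measure}]\label{lem:homog}
    Let $\mu=s^{2-\alpha}\dd s\dd\nu(\omega)$ with $2<\alpha<3$, and suppose $a[\mu]$ is finite away from the origin. Then
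    \[
        I_\mu(r)=r^{5-2\alpha}\int_{\mathbb S^2}a[\mu]\dd\nu .
    \]
    Consequently, $\int_0^\infty\chi I_\mu\dd r=\int\chi(|v|)\,|v|\,a[\mu]\dd\mu$ for all $0\le\chi\in C_c((0,\infty))$.
\end{lemma}

\begin{proof}
    By scaling we may take $r=1$. An atom of $\nu$ would make $a[\mu]$ infinite along a ray, so $\nu\otimes\nu$ gives no mass to the diagonal. Fix $\omega\ne\omega'$ in $\mathbb S^2$. Put $d(t)=|t\omega-\omega'|$ and $\sigma=\frac52-\alpha$, so that $|\sigma|<\sfrac12$. Direct differentiation gives
    \[
        \frac{1-t^2}{d(t)^3}=2\sqrt t\,\frac{\rm d}{{\rm d}t}\frac{\sqrt t}{d(t)} .
    \]
    Substitute $s=tR$, integrate over $1<R<1/t$, and then integrate by parts in $t$:
    \begin{align*}
        \int_0^1\!\!\int_1^\infty(sR)^{2-\alpha}\frac{R^2-s^2}{|s\omega-R\omega'|^3}\dd R\dd s
        &=\int_0^1\frac{t^{-\sigma}-t^\sigma}\sigma\,\frac{\rm d}{{\rm d}t}\frac{\sqrt t}{d(t)}\dd t\\
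        &=\int_0^1\frac{t^{-\sigma}+t^\sigma}{\sqrt t\,d(t)}\dd t
        =\int_0^\infty\frac{R^{2-\alpha}}{|\omega-R\omega'|}\dd R .
    \end{align*}
    When $\sigma=0$, the quotient $(t^{-\sigma}-t^\sigma)/\sigma$ means $-2\log t$. The last equality follows by setting $R=t$ on $(0,1)$ and $R=1/t$ on $(1,\infty)$. Integrating against $\nu\otimes\nu$ gives the first claim. The second follows because $a[\mu]$ is homogeneous of degree $2-\alpha$.
\end{proof}

\begin{remark}[\textbf{The Kolmogorov--Zakharov spectrum}]
    Let $f=|v|^{-\alpha}\phi(v/|v|)$ with $2<\alpha<3$, where $\phi\ge0$ is bounded and nontrivial. By Lemma~\ref{lem:homog} and \eqref{eq:aniso}, the bracket in \eqref{eq:radial:test} equals $-cr^{5-2\alpha}$ with $c>0$. Radial test functions supported away from the origin correspond to those $\chi$ with $\int\chi=\int r^2\chi=0$. So $Q_{\rm L}(f)=0$ in $\R^3\setminus\{0\}$ forces $\alpha=\sfrac52$, whatever the angular profile. For $\alpha=\sfrac52$ and constant $\phi$, radial test functions suffice, and the equation does hold away from the origin. The flux identity \eqref{eq:flux} then fails by a nonzero constant. This is where the assumption $f\in L^{\sfrac65}$ enters: it prevents a singularity from absorbing energy.
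\end{remark}

\end{document}
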